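\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}

\title{The Tits alternative for automorphisms of free products, via Whitehead's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=G_1\ast\dots\ast G_k\ast F_N$, where the $G_i$ are countable, freely indecomposable and not infinite cyclic. Horbez proved that $\Out(G)$ inherits the Tits alternative from the groups $G_i$ and $\Out(G_i)$. We give an elementary proof, which includes the case of $\Out(F_N)$. It takes place entirely in simplicial trees, and its main tools are Whitehead's cut vertex argument, Baire's theorem and ping-pong.
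\end{abstract}

\section*{Introduction}

Tits \cite{Tit72} showed that a finitely generated linear group with no nonabelian free subgroup is virtually solvable. The same dichotomy was obtained for subgroups of mapping class groups by Ivanov \cite{Iva84} and McCarthy \cite{McC85}, and for subgroups of $\Out(F_N)$ by Bestvina, Feighn and Handel \cite{BFH00,BFH05}. Horbez \cite{Hor14} extended the last result to free products. Our purpose is to prove his theorem directly.

Throughout the paper, $\CC$ is a class of groups that contains $\mathbb{Z}$ and is closed under isomorphisms, subgroups, extensions and finite index overgroups.

\begin{de}
The \emph{Tits alternative relative to $\CC$} holds for a group if $\CC$ contains all its subgroups, finitely generated or not, into which $F_2$ does not embed.
\end{de}

We simply say \emph{the alternative}. In the classical case, $\CC$ consists of the virtually solvable groups.

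\begin{theo}[Horbez \cite{Hor14}]\label{main}
Let $G=G_1\ast\dots\ast G_k\ast F_N$, where each $G_i$ is countable, freely indecomposable and not isomorphic to $\mathbb{Z}$. If the alternative holds for all the groups $G_i$, $G_i/Z(G_i)$ and $\Out(G_i)$, then it holds for $\Out(G)$ and $\Aut(G)$.
\end{theo}

\begin{rk}
The hypothesis on $G_i/Z(G_i)$ is not listed in \cite{Hor14}, but adding it loses nothing. It follows from the hypothesis on $G_i$ whenever $\CC$ is closed under quotients, in particular for virtually solvable and for virtually polycyclic groups. For general $\CC$ it is forced by the conclusion, because $G_i/Z(G_i)$ embeds in $\Aut(G)$, and in $\Out(G)$ if $G\ne G_i$. It is not always implied by the hypothesis on $G_i$: take for $\CC$ the groups with no infinite torsion subgroup, and for $G_i$ an infinite direct sum of Klein bottle groups.
\end{rk}

The proof goes through a relative version. Let $\FF$ be the set of conjugacy classes of the $G_i$, and let $\Gamma=\Out(G,\FF^{(t)})$ be the group of outer automorphisms whose restriction to each $G_i$ is conjugation by an element of $G$.

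\begin{theo}[Horbez \cite{Hor14}]\label{relative}
Let $G=G_1\ast\dots\ast G_k\ast F_N$, where the $G_i$ are arbitrary nontrivial countable groups. If the alternative holds for all $G_i$ and $G_i/Z(G_i)$, then it holds for $\Gamma$.
\end{theo}

The proof in \cite{Hor14} rests on the compactification of relative outer space, the hyperbolicity of the graph of cyclic splittings, the description of its Gromov boundary, and a theorem of Guirardel and Levitt on stabilizers of $\mathbb{R}$-trees. The later treatment by Guirardel and Horbez \cite{GH22} uses the boundary of the free factor graph, and with it the theory of dual laminations \cite{GH19}. We use none of these results, and no $\mathbb{R}$-trees, train track maps or random walks. Apart from point-set topology, we quote only standard facts on free products and Neumann's lemma on permutation groups.

Here is the plan. By induction, we need only consider a subgroup $H\subseteq\Gamma$ with no finite orbit of proper free factors. Call an element of $G$ \emph{simple} if it lies in such a factor. Whitehead's argument shows, with one exception, that a limit of axes of simple elements can be unfolded forever. This severely restricts its minimal sublaminations. Baire's theorem then yields elements $h\in H$ such that $h^{\pm1}$ pushes simple elements towards one \emph{filling} lamination $L^\pm$. If $L^+$ and $L^-$ have infinite $H$-orbits, we play ping-pong. Otherwise $H$ virtually preserves a filling lamination. We then reduce $H$ to the trivial group by taking kernels of finitely many homomorphisms, to $\mathbb{Z}$ and to groups built from the $G_i$.

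The induction and this division into cases are Horbez's, and Baire's theorem plays the part of his stationary measures. Ping-pong with laminations goes back to \cite{BFH97,BFH00}, and Lemma \ref{contraction} was suggested by the contraction properties of folding paths in \cite{BF14}. Proposition \ref{whitehead} adapts Whitehead's lemma \cite{Whi36,Sta99}, which was extended to free products in \cite{GH19}. The count in Lemma \ref{minimal} is close to one of Namazi, Pettet and Reynolds \cite{NPR14}. Asymptotic leaves are used to control symmetries of subshifts in \cite{DDMP16,SY18}, and finiteness theorems like Lemma \ref{forks} are due to Coulbois and Hilion \cite{CH14} and to Espinoza and Maass \cite{EM22}. Lemma \ref{twist} and Proposition \ref{trivial} are modelled on the description of stabilizers by twists, due to Levitt \cite{Lev05} and to Guirardel and Levitt (see \cite{GH22}).

Section \ref{s-review} fixes the vocabulary, and Section \ref{s-sporadic} treats the cases of low complexity. Filling laminations are introduced in Section \ref{s-filling}, and their stabilizers are studied in Section \ref{s-stab}. Free subgroups are constructed in Section \ref{s-free}. Section \ref{s-induction} contains the induction.

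\section{Review}\label{s-review}

Until Section \ref{s-induction}, the group $G$ satisfies the hypotheses of Theorem \ref{relative}.

\subsection{Splittings and factors}

A subgroup or element of $G$ is \emph{peripheral} if it is trivial or conjugate into some $G_i$. A \emph{splitting} is a minimal simplicial $G$-tree, not a point, with no inversions and trivial edge stabilizers, in which every $G_i$ is elliptic. It has finitely many orbits of edges, and a subgroup whose elements are all elliptic fixes a vertex. A \emph{Grushko tree} is a splitting whose vertex stabilizers are all peripheral. Its vertices with nontrivial stabilizer are called \emph{peripheral vertices}.

A vertex $x$ of a splitting can be equivariantly \emph{blown up} to any $G_x$-tree, with one incident edge from each $G_x$-orbit attached wherever we like. In particular every splitting is a collapse of a Grushko tree.

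A \emph{factor} is a nonperipheral vertex stabilizer $B$ of a splitting. It is a free factor of $G$, and it is the free product of conjugates of $k_B$ of the $G_i$ with a free group of rank $N_B$. Its \emph{rank} $k_B+N_B$ increases strictly under proper inclusions. A nonperipheral element of a factor is \emph{simple}. There are countably many splittings and factors.

We call $(G,\FF)$ \emph{sporadic} if $k+N\le2$ and $(k,N)\neq(0,2)$. Suppose it is not. A vertex of a Grushko tree is \emph{natural} if it is peripheral or has valence at least $3$. Natural vertices cut the tree into \emph{natural edges}. These form at least two and at most $C=C(k,N)$ orbits, and the edges inside one natural edge lie in distinct orbits.

\subsection{Boundary and laminations}

Let $S$ be a Grushko tree, and let $\partial$ be the set of its ends and peripheral vertices. A \emph{direction} at a vertex is an oriented edge $e$ issuing from it, and $\partial e$ is the part of $\partial$ towards which $e$ points. The sets $\partial e$ are clopen and generate a compact metrizable topology. This is the boundary of \cite{GH19}, with the peripheral vertices of finite valence added as isolated points. A \emph{turn} is a pair of distinct directions at a vertex. We use the following standard facts.

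\begin{itemize}
\item[(R1)] Each edge of a splitting $\Sigma$ divides $\partial$ into two nonempty clopen \emph{half-spaces}, since only finitely many edges cover it under an equivariant map $S\to\Sigma$. If a half-space $V$ does not contain the peripheral vertex $v$, then the sets $gV$, for $g\in G_v$, are pairwise disjoint.
\item[(R2)] Equivariant maps between Grushko trees are quasi-isometries and identify their boundaries. So an automorphism $\alpha$ preserving $\FF$ acts on $\partial$ by a homeomorphism, which extends a quasi-isometry $f$ of $S$ with $f(gx)=\alpha(g)f(x)$. Up to a bounded error, $f$ preserves medians and the order of points along geodesics.
\end{itemize}

For $h\in\Gamma$, the splitting $h\Sigma$ is the one whose half-spaces are the images of those of $\Sigma$ under a representative of $h$.

A \emph{line} is an ordered pair of distinct points of $\partial$. In any Grushko tree it is realized by a finite segment, a ray or a bi-infinite geodesic. It \emph{crosses} an edge of a splitting if its endpoints lie in opposite half-spaces. The lines containing a given nondegenerate finite segment form a compact open set. With the orientation fixed, such sets give a neighbourhood basis at every bi-infinite line.

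For a factor $B$, let $\partial B$ consist of the ends of its minimal subtree and the peripheral vertices $v$ with $G_v\subseteq B$. An end or a line is \emph{carried} by $B$ if it lies in a translate of $\partial B$.

\begin{itemize}
\item[(R3)] A line that crosses no edge of $\Sigma$ is carried by a factor which is a vertex group of $\Sigma$. So is every infinite end of a line that crosses finitely many edges of $\Sigma$.
\item[(R4)] For factors $B$ and $B'$, the nonperipheral groups $B\cap gB'g^{-1}$ are factors, and they form finitely many conjugacy classes. An end or line carried by both $B$ and $B'$ is carried by one of them.
\end{itemize}

A \emph{lamination} is a nonempty closed set of lines, called its \emph{leaves}, which is invariant under $G$ and under reversal. The lines carried by a factor form a lamination. Since $G$ acts cocompactly on lines, every lamination contains a minimal one. A \emph{word} of a lamination is a nondegenerate finite segment of a leaf, in a given Grushko tree.

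\begin{lemma}\label{recurrence}
Let $w$ be a word of a minimal lamination $L$. Then every long enough word of $L$ contains a translate of $w$. If $L$ has an infinite leaf, then its bi-infinite leaves are dense.
\end{lemma}

\begin{proof}
Suppose that arbitrarily long words contain no translate of $w$. After translating and extracting, they have the same middle edge, and leaves containing them converge. By minimality the limit contains a translate of $w$, and then so do almost all these words, a contradiction. If $L$ has an infinite leaf, we can thus find words $w_1\subset w_2\subset\cdots$, each in the interior of the next. By compactness their union is a leaf, and minimality gives the density.
\end{proof}

\section{Sporadic cases and twists}\label{s-sporadic}

Call a group \emph{bad} if it contains no $F_2$ and is not in $\CC$. We must show that $\Gamma$ has no bad subgroup. Finite index subgroups of a bad group are bad. So is the kernel of any homomorphism from a bad group to a group satisfying the alternative, since the image contains no $F_2$ and hence lies in $\CC$. In particular the alternative passes to extensions and to finite index overgroups. It therefore holds for $G_i^d/Z(G_i)$, where the centre is embedded diagonally: this group maps onto $G_i/Z(G_i)$ with kernel $G_i^{d-1}$.

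\begin{prop}[see Levitt \cite{Lev05}]\label{sporadic}
If $(G,\FF)$ is sporadic, then $\Gamma$ has a finite index subgroup which is trivial, or isomorphic to $G_1/Z(G_1)\times G_2/Z(G_2)$, or isomorphic to $G_1^2/Z(G_1)$. Hence $\Gamma$ has no bad subgroup.
\end{prop}

In the other cases, the hypothesis on the $G_i$ enters through the next lemma.

\begin{lemma}\label{twist}
Let $H\subseteq\Gamma$ be bad, let $v$ be a peripheral vertex, and let $\Xi\subseteq\partial\smallsetminus\{v\}$ be a union of $d$ orbits of $G_v$, with $1\le d<\infty$. Assume that $\Xi$ is preserved by all representatives of elements of $H$ that fix $v$. Then $H$ has a bad subgroup, each of whose elements has a representative that is the identity on $G_v$ and on $\Xi$.
\end{lemma}

\begin{proof}
Each element of $H$ has a representative which is the identity on $G_v$, unique up to $Z(G_v)$. It permutes $\Xi$ and commutes with the free action of $G_v$. This defines a homomorphism $H\to(G_v^d\rtimes\mathfrak{S}_d)/Z(G_v)$. Take its kernel.
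\end{proof}

In Sections \ref{s-filling} to \ref{s-free} we assume that $(G,\FF)$ is not sporadic. In Sections \ref{s-stab} and \ref{s-free} we also assume the following, which the induction will provide.
\begin{equation}\label{star}
\text{No bad subgroup of $\Gamma$ has a finite orbit of conjugacy classes of factors.}\tag{$*$}
\end{equation}

\section{Filling laminations}\label{s-filling}

\subsection{Whitehead's argument}

A \emph{fold} is a map $T'\to T$ between Grushko trees that equivariantly identifies two adjacent edges from distinct orbits. When we speak of folds, the two endpoints of each edge of $T$ are assumed to lie in distinct orbits. This can be arranged by subdividing, and it is inherited by $T'$.

A set of directions at a vertex $v$ is \emph{free} if no two of them lie in the same $G_v$-orbit. Let $d$ be a direction at $v\in T$, and let $A$ be a nonempty set of other directions at $v$, such that $A\cup\{d\}$ is free and omits some direction at $v$. Add a new vertex $v'$ and an edge $d'$ from $v'$ to the terminal vertex of $d$, and move the origins of the edges of $A$ from $v$ to $v'$. Doing this equivariantly gives a Grushko tree $T'$, and identifying $d'$ with $d$ is a fold $T'\to T$. Every fold comes from such a \emph{triple} $(v,d,A)$, because the two vertices it identifies lie in distinct orbits and are not both peripheral. The fold is injective on every leaf of a lamination if and only if
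\begin{equation}\label{W}
\text{every leaf containing an edge of $A$ contains a second edge of $A\cup\{d\}$.}\tag{W}
\end{equation}

\begin{de}
An \emph{unfolding} of a lamination is an infinite sequence of folds $\cdots\to S_2\to S_1\to S_0$, each injective on every leaf.
\end{de}

Let $\omega$ be an ultrafilter on $\Gamma$ and let $\Sigma$ be a splitting. Say that a set $U$ of lines is \emph{cut} if, for $\omega$-almost every $h$, some edge of $h\Sigma$ is crossed by all lines of $U$. Let $\Lambda_\omega(\Sigma)$ be the set of lines having no neighbourhood that is cut. It is either empty or a lamination.

\begin{prop}\label{whitehead}
Let $\Lambda\subseteq\Lambda_\omega(\Sigma)$ be a lamination. Then either
\begin{itemize}
\item $\Lambda$ has an unfolding, or
\item there is a splitting $\Sigma'$ in which every leaf crosses at most two edges, and any leaf crossing two edges has the form $(p,gp)$, where $p$ is a peripheral vertex and $g$ fixes the common vertex of the two edges.
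\end{itemize}
\end{prop}

\begin{proof}
Given a Grushko tree $T$, it is enough to find either $\Sigma'$ or a triple satisfying \eqref{W}.

For each $h$, choose a half-space $V_h$ of $h\Sigma$. Call a direction $e$ of $T$ \emph{mixed} if $\partial e$ meets both $V_h$ and its complement. Mixed directions exist because $T$ is not a line. No ray consists of mixed directions, because $V_h$ is clopen. So some mixed direction cannot be continued by another one. Let $d_h$ be its reverse, with origin $v_h$. Replacing $V_h$ by its complement if necessary, we may assume $v_h\notin V_h$. Let $A_h$ be the set of directions $a\ne d_h$ at $v_h$ with $\partial a\subseteq V_h$, and let $\partial A_h$ be the union of these sets $\partial a$. Then $A_h$ is nonempty, it is free by (R1), and
\[\partial A_h\subseteq V_h\subseteq\partial A_h\cup\partial d_h\neq\partial.\]
After translating the $V_h$, we have $v_h=v$ and $d_h=d$ for almost every $h$.

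Suppose that $A_h$ is almost always equal to one set $A$, and that $A\cup\{d\}$ is free. The lines from $\partial A$ to the complement of $\partial A\cup\partial d$ form an open set which is cut. So \eqref{W} holds.

In the remaining cases $v$ is peripheral. We claim that there is a nonempty free set $A$ of directions at $v$ such that no leaf takes a turn $\{a,b\}$ with $a\in A$ and $b\notin A$. If $A_h=A$ almost always and $gd\in A$ for some $g\in G_v$, then $\partial d\subseteq g^{-1}V_h$ is disjoint from $V_h$. So $V_h=\partial A$, and the claim holds. If $A_h$ is not almost always constant, then, its size being bounded, we can choose $a_h\in A_h$ which is not almost always constant. Translate the $V_h$ by elements of $G_v$ to make $a_h$ constant. As edge stabilizers are trivial, any given direction now differs from $d_h$ for almost every $h$. Let $A$ be the set of directions that belong to $A_h$ for almost every $h$. For $a\in A$ and $b\notin A$ the set $\partial a\times\partial b$ is cut, which proves the claim.

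Now pull $A$ away from $v$ along a new edge $y$, equivariantly. A leaf can contain a translate of $y$ only as its first or last edge. Collapse all the old edges to get $\Sigma'$. If a leaf crosses two translates of $y$, the element $g$ taking the first to the second is as required.
\end{proof}

\subsection{Minimal sublaminations}

In an unfolding, the number of orbits of edges of $S_n$ tends to infinity, while there are at most $C$ orbits of natural edges. We always pass to a subsequence, still written $(S_n)$, in which the natural edges are of two kinds. The \emph{long} ones have length at least $n$, and there is at least one. The \emph{short} ones contain in total at most $D$ orbits of edges, where $D$ is independent of $n$. Collapsing the short ones gives a splitting $\Sigma_n$, whose edges we take to be the long natural edges.

\begin{de}
A lamination is \emph{filling} if it is minimal, has an unfolding, and has no leaf carried by a factor.
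\end{de}

The group $\Gamma$ permutes the filling laminations. Let $L$ be one. By (R3), each leaf crosses every orbit of edges of every splitting. Applying this to the trees $S_n$ shows that no leaf is finite, and that no leaf is the axis of an element of $G$. So the infinite ends of leaves have trivial stabilizers in $G$: the axis of a nontrivial element fixing such an end would be a leaf. Lemma \ref{recurrence} shows that each leaf crosses infinitely many edges of any splitting, towards each of its infinite ends.

\begin{lemma}\label{minimal}
Let $\Lambda$ be a lamination with an unfolding. Then at most one of its minimal sublaminations is filling, and finitely many factors suffice to carry all the others.
\end{lemma}

\begin{proof}
Let $M\subseteq\Lambda$ be minimal. The number of orbits of edges of $S_n$ crossed by $M$ is nondecreasing in $n$. If it is bounded, then $M$ eventually crosses no long edge, so this number never exceeds $D$. Then $M$ is carried by a vertex group of $\Sigma_{D+1}$.

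Otherwise $M$ has infinite leaves and crosses a long edge of $S_n$ for all large $n$. Let $M'\neq M$ be another minimal sublamination of this kind. Some segment of a bi-infinite leaf of $M$ is not a word of $M'$. By Lemma \ref{recurrence}, the common words of $M$ and $M'$ in $S_0$ have bounded length. So for large $n$ they cross no common long edge. There are therefore at most $C$ sublaminations of this kind, and only one if one of them is filling. Each of them that is not filling is carried by a factor.
\end{proof}

\subsection{Tracks}

Let $L$ be filling and let $\Sigma$ be a splitting. A \emph{track} is a class of the equivalence relation on leaves generated by crossing a common edge of $\Sigma$. We identify it with the subtree formed by the edges that its leaves cross. Each edge lies in exactly one track, and $G$ permutes the tracks transitively. Two directions at a vertex lie in the same track exactly when they are joined by a chain of turns taken by leaves. For a vertex $x$ of a track $X$, let $G_{x,X}$ be the subgroup of $G_x$ preserving $X$.

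\begin{lemma}\label{tracks}
Let $x$ be a vertex of $\Sigma$.
\begin{enumerate}
\item If some $G_{x,X}$ is trivial, then $X$ is the only track through $x$, and so $G_x$ is trivial.
\item If all the groups $G_{x,X}$ are elliptic in a splitting $\Sigma'$, then so is $G_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a $G_x$-tree with trivial edge stabilizers, in which peripheral subgroups are elliptic. Suppose that we blow up $x$ to $Y$, attaching edges of the same track at the same vertex. Then a bi-infinite leaf crosses no new edge. As $L$ is filling, no edge of $Y$ lies in the minimal subtree of the resulting $G$-tree.

For (1), let $Y$ be a star with one extremity for each track in $G_xX$, and attach all other tracks at the centre. If there were two tracks through $x$, an edge of $Y$ would separate two old edges, and so would lie in the minimal subtree. For (2), the hypothesis allows us to take $Y=\Sigma'$. So no element of $G_x$ has an axis in $\Sigma'$.
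\end{proof}

\begin{lemma}\label{returns}
Let $w$ be a word of a filling lamination $L$. Call $g\in G$ a \emph{return} if some leaf contains both $w$ and $gw$. Then some product of returns is simple.
\end{lemma}

\begin{proof}
Fix an unfolding. The open set of leaves containing $w$ includes all leaves containing a suitable word in $S_0$, so we may assume $w\subset S_0$. Choose $n$ so that the image in $S_0$ of each edge of $\Sigma_n$ contains a translate of $w$. Let $e$ be an edge whose image contains $w$, and let $g$ preserve its track. There are edges $e=e_0,\dots,e_q=ge$ such that consecutive ones lie on a common leaf. The image of $e_j$ contains some $g_jw$, with $g_0=1$ and $g_q=g$. So $g$ is the product of the returns $g_{j-1}^{-1}g_j$. As all tracks are in one orbit, it remains to find a simple element preserving some track of $\Sigma_n$.

If a vertex group $G_x$ is nonperipheral, apply Lemma \ref{tracks}(2) with $\Sigma'$ a Grushko tree. Some $G_{x,X}$ then contains a nonperipheral element, which is simple.

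Otherwise $\Sigma_n$ is a Grushko tree, and we use Lemma \ref{tracks}(1). If $k=0$, there is only one track and we are done. If $k\geq1$, there is a segment $[x,x']$ that joins two peripheral vertices, contains no other, and misses an orbit of edges. Indeed, as $(G,\FF)$ is not sporadic, we can lift an embedded arc of the quotient graph if $k\ge2$, and a loop going once around an embedded circle if $k=1$. This segment lies in one track $X$. Choose nontrivial $\gamma\in G_{x,X}$ and $\gamma'\in G_{x',X}$. The axis of $\gamma\gamma'$ is a union of translates of $[x,x']$, so $\gamma\gamma'$ is simple.
\end{proof}

\section{Stabilizers of filling laminations}\label{s-stab}

Let $L$ be a filling lamination with an unfolding $(S_n)$. Unless we say otherwise, its leaves are realized in $S=S_0$.

\begin{theo}\label{stabilizer}
Under \eqref{star}, no bad subgroup of $\Gamma$ preserves $L$.
\end{theo}

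An element of $\Gamma$ preserving $L$ is \emph{trivial on $L$} if one of its representatives fixes every leaf in a nonempty open subset of $L$. The theorem follows from the next two propositions.

\begin{prop}\label{reduction}
A bad subgroup preserving $L$ has a bad subgroup whose elements are all trivial on $L$.
\end{prop}

\begin{prop}\label{trivial}
Under \eqref{star}, a subgroup whose elements are all trivial on $L$ is not bad.
\end{prop}

\subsection{Finite sets of special leaves}

\begin{lemma}\label{rays}
Let $\mathcal{R}$ be a $G$-invariant set of rays in $S_0$. Assume that
\begin{itemize}
\item for each $r$, their initial segments of length $r$ form finitely many orbits, and
\item for each $n$, each of them is the image of a ray of $S_n$ that starts at a natural vertex and lies in a leaf.
\end{itemize}
Then $\mathcal{R}$ consists of finitely many orbits.
\end{lemma}

\begin{proof}
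By Lemma \ref{recurrence}, there is $r$ such that every word of length $r$ in $S_{D+1}$ meets more than $D$ orbits of edges. The same then holds in $S_n$ for all $n>D$. So in $S_n$ each of our rays enters a long edge within its first $r$ steps. Its first $n$ edges in $S_0$ are determined by its first $r$ edges, the time of entry, and the orbit of the oriented long edge. The number of orbits of initial segments of length $n$ is therefore bounded independently of $n$. Since edge stabilizers are trivial, the same bound holds for the rays.
\end{proof}

A \emph{fork} is a pair of distinct leaves $(\eta,\xi)$, $(\eta',\xi)$, where $\xi$ is an end. Their intersection in a Grushko tree is a ray, called the \emph{stem}.

\begin{lemma}\label{forks}
Assume that the leaves of $L$ take only finitely many orbits of turns. Then all leaves are bi-infinite, and there are finitely many orbits of forks.
\end{lemma}

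This can be deduced from \cite[Theorem 1.2]{EM22}. We give a direct proof by folding.

\begin{proof}
With finitely many orbits of turns, a limit of bi-infinite leaves is bi-infinite. This gives the first assertion.

A \emph{carrier} is a Grushko tree with an equivariant map to $S$ that sends edges to edges and is injective on leaves. Folding two adjacent edges with the same image yields another carrier, which is minimal because every edge lies on a leaf. Repeating this leads to $S$, after a number of folds which we call the \emph{height}. In any carrier the leaves take finitely many orbits of turns. For a triple satisfying \eqref{W}, the set $A\cup\{d\}$ has bounded size, and it is connected by such turns, by Lemma \ref{tracks}(1) at $v'$. So there are finitely many orbits of these triples, and finitely many carriers of each height.

A map between carriers \emph{moves} a fork if it does not send its stem onto its stem. A single fold moves a fork exactly when it identifies the two edges by which the leaves enter the stem. The stem then gains one edge.

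\smallskip
\emph{Claim. There is an unfolding $(T_n)$ by carriers such that every stem in $T_0$, apart from at most one orbit, is the stem of a fork that is never moved.}
\smallskip

If some unfolding starting from $S$ moves no fork, we are done. Otherwise K\"onig's lemma gives a finite set of forks such that every carrier of large height moves one of them. Take a minimal such set $Q\sqcup\{P\}$. Then there are carriers of arbitrarily large height that move no fork of $Q$. In such a carrier, fold the two edges by which $P$ enters its stem, and repeat until the map to $S$ no longer moves $P$. The result has bounded height. By K\"onig's lemma again, there is an unfolding $(T_n)$ in which every fold moves $P$. Let $c_0,c_1,\dots$ be the vertices of the stem $[c_0,\xi)$ of $P$ in $T_0$. The stem of $P$ in $T_n$ maps onto $[c_n,\xi)$.

Suppose that in some $T_j$ a fork $P'$ enters its stem by the same two edges $a,b$ as $P$. Let $(v,d,A)$ be the triple defining $T_{j+1}\to T_j$. Then $d$ is the first edge of the stem of $P$, and exactly one of $a,b$ lies in $A$, say $a$. Let $x$ be the first edge of the stem of $P'$. Condition \eqref{W} gives $x\in A\cup\{d\}$ because $a\in A$. It also gives $x\notin A$, because $b\notin A\cup\{d\}$. So $x=d$, and $P'$ enters its stem by the same edges as $P$ in $T_{j+1}$ too. By induction $P'$ ends at $\xi$.

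Now take a fork that is moved, and let $n$ be least such that $T_{n+1}\to T_n$ moves it. After a translation, it enters its stem in $T_{n+1}$ by the same edges as $P$. So its stem in $T_0$ is $[c_n,\xi)$. Suppose $n\ge1$. One of its leaves, $m$, avoids $c_{n-1}$. Let $\ell$ be the leaf of $P$ that enters the stem in $T_{n+1}$ by the same edge as $m$. The fork $\{\ell,m\}$ also has stem $[c_n,\xi)$ in $T_0$. If it were ever moved, the same reasoning would apply to it, with the same $n$ and with no translation, since $\xi$ has trivial stabilizer. Then $\ell$ and $m$ would enter the stem of $P$ in $T_{n+1}$ by different edges, contrary to the choice of $\ell$. This proves the claim.

By Lemma \ref{rays}, there are finitely many orbits of stems in $T_0$. As ends of leaves have trivial stabilizers, each end belongs to finitely many stems. The union of the leaves with a given end is thus a locally finite tree with finitely many branch points, and the lemma follows.
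\end{proof}

\subsection{Reduction to a trivial action}

Let $o$ be a vertex of $S$, and let $(U_i)$ be a sequence of sets of leaves through $o$. We call it \emph{sparse} if, for every $r$ and all large $i$, we have $U_i\cap gU_i=\emptyset$ whenever $g\ne1$ and $\dist(o,go)\le r$. Recall that leaves are oriented.

\begin{lemma}\label{order}
Let $\alpha$ represent an element of $\Gamma$, fix a leaf $\ell$, and preserve each set of a sparse sequence $(U_i)$. Assume that $\ell$ is a ray or belongs to every $U_i$. Then, for large $i$, the automorphism $\alpha$ fixes all translates of $\ell$ that lie in $U_i$.
\end{lemma}

\begin{proof}
The set $R_i=\{g\in G: g^{-1}\ell\in U_i\}$ is $\alpha$-invariant, and we may assume it is nonempty. The points $go$, for $g\in R_i$, lie on $\ell$ and are far apart from one another. This orders $R_i$. With $f$ as in (R2), the distance from $\alpha(g)o$ to $f(go)$ is independent of $g$. So $\alpha$ preserves the order when $i$ is large. It fixes one element of $R_i$, namely the one nearest to the finite endpoint of $\ell$, or the identity. Hence it fixes all of them.
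\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $H$ be a bad subgroup preserving $L$.

\smallskip
\emph{Case 1: the leaves take infinitely many orbits of turns.} Then there are directions $d,d'$ at a peripheral vertex $v$, and distinct elements $a_i\in G_v$ with $a_id'\ne d$, such that the open subsets $U_i=L\cap(\partial d\times a_i\partial d')$ of $L$ are nonempty. The sequence $(U_i)$ is sparse at $v$. Otherwise, for infinitely many $i$, a leaf would take two translates of the turn $\{d,a_id'\}$ at distinct vertices a bounded distance apart. Translates of these leaves would accumulate on a finite leaf.

Let $\Xi=\{\xi:(v,\xi)\in L\}$. For $(x,y)\in U_i$ and $i\to\infty$, the points $x$ and $a_i^{-1}y$ accumulate only on the compact sets $\Xi\cap\partial d$ and $\Xi\cap\partial d'$ respectively. In particular $\Xi\ne\emptyset$. As no leaf is finite, compactness shows that the leaves issuing from $v$ have finitely many $G_v$-orbits of initial segments of each length. By Lemma \ref{rays}, the set $\Xi$ is a finite union of $G_v$-orbits.

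By Lemma \ref{twist}, we may assume that each element of $H$ has a representative $\alpha$ which is the identity on $G_v$ and on $\Xi$. For large $i$ and $(x,y)\in U_i$, continuity gives
\[\alpha^{\pm1}x\in\partial d\qquad\text{and}\qquad\alpha^{\pm1}y=a_i\,\alpha^{\pm1}(a_i^{-1}y)\in a_i\partial d'.\]
So $\alpha U_i=U_i$. Apply Lemma \ref{order} to a leaf issuing from $v$ and to its reverse. Their translates are dense in $L$, so $\alpha$ fixes every leaf of $U_i$ for large $i$.

\smallskip
\emph{Case 2: the leaves take finitely many orbits of turns.} No leaf is isolated, by Lemma \ref{recurrence} and because no leaf is an axis. So there are pairs of leaves that share arbitrarily long segments and then diverge. Translating and passing to a limit gives a fork. By Lemma \ref{forks}, after passing to a finite index subgroup, $H$ preserves the $G$-orbit of a leaf $\ell=(\eta,\xi)$. Each element of $H$ then has a unique representative $\alpha$ fixing $\ell$.

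Number the vertices of $\ell$ by the integers, increasing towards $\xi$, so that no other leaf ending at $\xi$ contains the edge $[0,1]$. For a leaf $m\ne\ell$ crossing this edge in the same direction as $\ell$, let $t(m)$ be the last vertex of $\ell$ on $m$. The sets
\[U_i=\{\ell\}\cup\{m: t(m)\ge i\}\]
form a basis of compact open neighbourhoods of $\ell$ in $L$. They are sparse at the vertex $0$. Indeed, if $i$ is large, $\dist(0,g0)\le r$ and $U_i$ meets $gU_i$, then $g[0,1]\subset\ell$. This leaves finitely many elements $g$, and $g\ell\neq\ell$ for the nontrivial ones.

Let $E\subseteq\mathbb{N}$ be the infinite set of values of $t$. Let $c$ bound the distance between the origins of two stems with a common end. For each $\delta>c$, only finitely many $s\in E$ satisfy $s+\delta\in E$. Otherwise we could translate the edges $[s-1,s]$ to a fixed edge and pass to a limit, obtaining two stems with a common end whose origins are $\delta$ apart. So, up to a finite set, $E$ is a union of clusters $E_1<E_2<\cdots$ of diameter at most $c$, separated by gaps whose lengths tend to infinity.

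The vertex $t(m)$ is the median of $\eta$, $\xi$ and the terminal end of $m$. By (R2), for $m$ near $\ell$, the vertex $t(\alpha m)$ is at bounded distance from $f(t(m))$. So for large $j$, the automorphism $\alpha$ sends $t^{-1}(E_j)$ into a single set $t^{-1}(E_{j'})$, and $j'$ increases strictly with $j$. The same holds for $\alpha^{-1}$. Hence there is an integer $\tau(\alpha)$ with
\[\alpha\big(t^{-1}(E_j)\big)=t^{-1}(E_{j+\tau(\alpha)})\quad\text{for all large }j.\]
The map $\tau:H\to\mathbb{Z}$ is a homomorphism, so its kernel is bad.

If $\tau(\alpha)=0$, then $\alpha$ preserves $U_i$ for $i=\min E_j$ and $j$ large. By Lemma \ref{order}, it fixes all translates of $\ell$ near $\ell$. Finally, the closure of $G\ell$ is a neighbourhood of $\ell$ in $L$: this closed set and its reverse cover $L$, so its interior is nonempty and meets $G\ell$. Thus $\alpha$ fixes all leaves near $\ell$.
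\end{proof}

\subsection{Subgroups acting trivially}

\begin{proof}[Proof of Proposition \ref{trivial}]
Suppose that $H$ is bad and that its elements are trivial on $L$. Let $h\in H$. By minimality, each leaf $m$ is fixed by a representative $h_m$ of $h$. This representative is unique, because ends of leaves have trivial stabilizers. The map $m\mapsto h_m$ is locally constant, and $h_{gm}=\mathrm{ad}_g\,h_m\,\mathrm{ad}_g^{-1}$. By Lemma \ref{recurrence}, it takes the same value on any two leaves sharing a long enough segment. So for large $n$, depending on $h$, it has a constant value $h_X$ on each track $X$ of $\Sigma_n$. As $G$ has trivial centre, $h_X$ is the identity on the stabilizer of $X$.

Assume first that infinitely many $\Sigma_n$ have a nonperipheral vertex group. For $n\ge n'>D$, a connected union of short edges of $S_n$ maps to a subtree of $S_{n'}$ containing no long edge. So the vertex groups of $\Sigma_n$ are elliptic in $\Sigma_{n'}$. The largest rank of a factor fixing a vertex of $\Sigma_n$ is therefore eventually constant. So is the finite set $\BB$ of conjugacy classes of such factors with this rank. For $h\in H$ and large $n$, the groups $G_{x,X}$ of $\Sigma_n$ are elliptic in $h^{\pm1}\Sigma_n$. By Lemma \ref{tracks}(2), so are the groups $G_x$. Thus $H$ preserves $\BB$, contradicting \eqref{star}.

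We may therefore assume that every $\Sigma_n$ is a Grushko tree. Let $v$ be the vertex fixed by one of the $G_i$, and let $X$ be a track through $v$. By Lemma \ref{tracks}(1), the group $G_{v,X}$ is nontrivial. So $h_X$ fixes $v$, when it is defined. Also, the union in $S_0$ of the leaves of $X$ is connected and $G_{v,X}$-invariant, so one of these leaves passes through $v$.

The tracks of $\Sigma_n$ through $v$ form at most $2C$ orbits under $G_v$. Choose leaves $m_{n,1},\dots,m_{n,2C}$ whose tracks represent all these orbits, each containing an edge from a fixed finite set of edges of $S_0$ at $v$. After extraction, $m_{n,j}$ converges to a leaf $m_j$. Let $\xi_j$ be an infinite end of $m_j$. For $h\in H$ and large $n$ we have $h_{m_j}=h_{m_{n,j}}$, and this representative fixes both $v$ and $\xi_j$. So Lemma \ref{twist} applies to $\Xi=\bigcup_jG_v\xi_j$.

Passing to a bad subgroup, we may assume that each $h\in H$ has a representative $\alpha$ which is the identity on $G_v$ and on $\Xi$. Then $h_{m_j}=\alpha$ for all $j$, since both fix $\xi_j$. Hence, for large $n$, we have $h_X=\alpha$ for every track $X$ through $v$. Do this for $i=1,\dots,k$ in turn.

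Now fix $h\in H$ and take $n$ large. All tracks through a peripheral vertex of $\Sigma_n$ have the same $h_X$, and every other vertex lies in only one track. So all the $h_X$ coincide. Their common value commutes with every inner automorphism, so $h=1$. But the trivial group is not bad.
\end{proof}

\section{Attracting laminations and free subgroups}\label{s-free}

In this section $H\subseteq\Gamma$ is a bad subgroup, and words are taken in a fixed Grushko tree $S$.

\begin{theo}\label{pingpong}
Under \eqref{star}, a finite index subgroup of $H$ preserves a filling lamination.
\end{theo}

\subsection{Escaping from factors}

Neumann's lemma \cite{Neu76} says that if a group acts on a set with all orbits infinite, then any finite subset has a translate disjoint from any other given finite subset.

\begin{lemma}\label{escape}
Let $z_1,\dots,z_s$ be $G$-orbits of ends or lines, and let $\BB$ be a finite set of conjugacy classes of factors. Then there is $h\in H$ such that no $hz_i$ is carried by a member of $\BB$.
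\end{lemma}

\begin{proof}
Otherwise, choose a counterexample $\BB$ whose largest rank is as small as possible. By \eqref{star} and Neumann's lemma, there are pairwise disjoint translates $h_0\BB,\dots,h_s\BB$. For every $h\in H$, each of them carries some $hz_i$, so two of them carry the same $hz_i$. By (R4), the nonperipheral intersections of factors from two distinct translates form another counterexample. Its largest rank is smaller, a contradiction.
\end{proof}

The next lemma will rule out the second case of Proposition \ref{whitehead}.

\begin{lemma}\label{finite}
If a finite line $\sigma$ belongs to some $\Lambda_\omega(\Sigma)$, then the $H$-orbit of $G\sigma$ is infinite.
\end{lemma}

\begin{proof}
Otherwise we may assume that $H$ preserves $G\sigma$. By Lemma \ref{escape}, no factor carries $\sigma$. The translates of $\sigma$ and of its reverse form a minimal lamination. It has no unfolding, since filling laminations have no finite leaves. So $\sigma$ crosses one or two edges of the splitting $\Sigma'$ given by Proposition \ref{whitehead}.

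Observe that a finite line $(p,q)$ crossing exactly one edge of a splitting is carried by a factor. Indeed, we can blow up to a Grushko tree in which this edge joins $p$ to $q$. That tree has a second orbit of edges, which the line does not cross.

So $\sigma=(p,gp)$ crosses two edges, and $g$ fixes their common vertex. If $g$ fixed a peripheral vertex $q$, the observation would give a factor $B$ with $p,q\in\partial B$. Then $g\in B$, and $B$ would carry $\sigma$. Hence $g$ is simple.

Apply Lemma \ref{twist} at $p$, with $\Xi=G_p\,gp\cup G_p\,g^{-1}p$. We get a bad subgroup whose elements have representatives $\alpha$ fixing $g^{-1}p$, $p$ and $gp$. The elements $\alpha(g)$ and $g$ agree on $g^{-1}p$ and on $p$, so they are equal. This bad subgroup thus preserves the $G$-orbit of the axis of $g$, which is carried by a factor. This contradicts Lemma \ref{escape} for that subgroup.
\end{proof}

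\subsection{Generic limits}

Let $\beta H$ be the compact space of ultrafilters on $H$. Left translations, right translations and inversion extend to homeomorphisms of $\beta H$. For a simple element $u$, let $\Lambda_u$ be the lamination formed by the translates of its axis. For $\omega\in\beta H$, let $\Lambda_u(\omega)$ be the $\omega$-limit of $h\Lambda_u$ in the Chabauty topology. It consists of the lines each of whose neighbourhoods meets $h\Lambda_u$ for almost every $h$.

By cocompactness $\Lambda_u(\omega)$ is a lamination. It depends continuously and equivariantly on $\omega$, and the conditions that it contain, meet, or lie in a given lamination are closed. If $u$ is elliptic in $\Sigma$, then $\Lambda_u(\omega)\subseteq\Lambda_\omega(\Sigma)$, so Proposition \ref{whitehead} applies to $\Lambda_u(\omega)$.

\begin{de}
An ultrafilter $\omega$ \emph{converges} to a filling lamination $L$ if $L\subseteq\Lambda_u(\omega)$ for every simple $u$.
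\end{de}

\begin{lemma}\label{unique}
Assume that $\Lambda_u(\omega)$ contains a filling lamination $L$. Then the translation length of $h(u)$ in $S$ tends to infinity along $\omega$. Moreover $L\subseteq\Lambda_\omega(S)$, and $\Lambda_\omega(S)$ contains no other filling lamination.
\end{lemma}

\begin{proof}
Let $\ell$ be a bi-infinite leaf of $L$. Any given segment of $\ell$ lies, for almost every $h$, in the axis of a conjugate $u_h$ of $h(u)$. Suppose that the translation length were almost always equal to $r$. For long segments, $u_h^{\pm1}$ would be the unique element moving a given edge of $\ell$ by $r$ steps along $\ell$. Then $\ell$ would be an axis, which is impossible.

Suppose that $\ell\notin\Lambda_\omega(S)$. Then there is a segment $w\subset\ell$ such that, for almost every $h$, all lines containing $w$ cross one edge $y_h$ of $hS$. Let $q$ exceed the translation length of $u$ in $S$, which is also that of $u_h$ in $hS$. Take a segment of $\ell$ containing $g_1w,\dots,g_qw$, with the $g_j$ distinct. The axis of the corresponding $u_h$ crosses the $q$ edges $g_jy_h$. So some $g_ig_j^{-1}$ is a nontrivial power of $u_h$. This bounds the translation length of $u_h$ in $S$, a contradiction.

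Thus $L\subseteq\Lambda_\omega(S)$. Since $\ell$ crosses infinitely many edges of every splitting, Proposition \ref{whitehead} gives an unfolding of $\Lambda_\omega(S)$. Lemma \ref{minimal} gives the uniqueness.
\end{proof}

\begin{prop}\label{generic}
Every nonempty closed set $K\subseteq\beta H$ invariant under left translations contains an ultrafilter that converges to a filling lamination.
\end{prop}

\begin{proof}
We may assume that $K$ is minimal. Then any subset of $K$ with nonempty interior has finitely many translates covering $K$. Fix a simple element $u$.

\smallskip
\emph{Step 1: for a comeagre set of $\omega\in K$, the lamination $\Lambda_u(\omega)$ has an unfolding.} For a splitting $\Sigma'$, consider the closed set of $\omega\in K$ such that each leaf of $\Lambda_u(\omega)$ crosses at most two edges of $\Sigma'$. By Proposition \ref{whitehead}, it suffices to show that this set has empty interior.

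Suppose not. Then each leaf of the $H$-invariant lamination $\Lambda=\bigcup_{\omega\in K}\Lambda_u(\omega)$ crosses at most two edges in one of finitely many splittings. By (R3), finitely many factors carry all infinite ends of leaves of $\Lambda$. By Lemma \ref{escape} there are no such ends. So all leaves are finite, and $\Lambda$ is countable. A minimal $H$-invariant sublamination of $\Lambda$ has an isolated leaf by Baire's theorem. It is therefore discrete, hence a finite union of $G$-orbits. This contradicts Lemma \ref{finite}.

\smallskip
\emph{Step 2: for a comeagre set of $\omega\in K$, no leaf of $\Lambda_u(\omega)$ is carried by a factor.} Let $K_B$ be the closed set of $\omega\in K$ such that the factor $B$ carries a leaf of $\Lambda_u(\omega)$. Suppose that some $K_B$ has nonempty interior, and take such a $B$ of least rank. Write $K=K_{h_1B}\cup\dots\cup K_{h_sB}$. By Baire's theorem, there is $\omega\in K$ such that $\Lambda_u(\omega)$ has an unfolding and has no leaf carried by a factor of smaller rank than $B$. Let $\BB$ be the finite set of factors given by Lemma \ref{minimal} for this lamination.

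Let $h\in H$. As $K=hK$, some $hh_iB$ carries a leaf of $\Lambda_u(\omega)$, and hence a minimal sublamination. This sublamination is also carried by some $B'\in\BB$. By (R4) and the choice of $\omega$, the factor $hh_iB$ is conjugate into $B'$. Taking for $z_i$ the orbit of a line carried by $h_iB$, we contradict Lemma \ref{escape}.

\smallskip
Since $G$ is countable, some $\omega\in K$ satisfies both conclusions for all simple $u$. Each $\Lambda_u(\omega)$ then contains a filling lamination, which is independent of $u$ by Lemma \ref{unique}.
\end{proof}

\subsection{Ping-pong}

\begin{lemma}\label{contraction}
Assume that $\omega$ converges to $L^+$ and that $\omega^{-1}$ converges to $L^-$. Let $L\ne L^-$ be a filling lamination. Then there is a finite set $W$ of words of $L$ such that, for every word $w^+$ of $L^+$, the following holds for $\omega$-almost every $h$: if all elements of $W$ are words of a lamination $\Lambda$, then $w^+$ is a word of $h\Lambda$.
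\end{lemma}

\begin{proof}
By Lemma \ref{unique}, some bi-infinite leaf of $L$ lies outside $\Lambda_{\omega^{-1}}(S)$. So $L$ has a word $w$ with the following property. For almost every $h$, represented by $\alpha$, there is an edge $e$ of $S$ such that $\alpha$ sends every line containing $w$ to a line containing $e$. By Lemma \ref{returns}, there is a simple element $u=g_1\cdots g_q$ such that each convex hull $w_j$ of $w\cup g_jw$ is a word of $L$. Set $W=\{w_1,\dots,w_q\}$.

If the $w_j$ are words of $\Lambda$, then the convex hulls of the sets $e\cup\alpha(g_j)e$ are words of $h\Lambda$. A chain of $2q$ translates of these words joins $e$ to $\alpha(u)^2e$. So $2q$ words of $h\Lambda$ cover two consecutive fundamental domains of the axis of $\alpha(u)$.

Choose a word $w'$ of $L^+$ containing $4q+1$ disjoint translates of $w^+$. For almost every $h$, a translate of $w'$ lies in the axis of $\alpha(u)$, and it is shorter than a fundamental domain by Lemma \ref{unique}. So we can place it inside the two domains above. The intersections of our $2q$ words with the axis have at most $4q$ endpoints. One translate of $w^+$ avoids these endpoints, and it therefore lies in a word of $h\Lambda$.
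\end{proof}

\begin{proof}[Proof of Theorem \ref{pingpong}]
By Proposition \ref{generic}, there is a filling lamination $L^+$ such that the set $I$ of ultrafilters converging to $L^+$ is nonempty. This set is closed. It is invariant under right translations, because $H$ permutes the conjugacy classes of simple elements. Applying Proposition \ref{generic} to $I^{-1}$, we find $\omega$ converging to $L^+$ such that $\omega^{-1}$ converges to a filling lamination $L^-$.

Suppose that $L^+$ and $L^-$ both have infinite $H$-orbits. Choose $h_1,\dots,h_4\in H$ so that
\[L_a=h_1L^+,\qquad L_{a^{-1}}=h_2L^-,\qquad L_b=h_3L^+,\qquad L_{b^{-1}}=h_4L^-\]
are distinct. For $h\in H$, define $\rho_h:F(a,b)\to H$ by $\rho_h(a)=h_1hh_2^{-1}$ and $\rho_h(b)=h_3hh_4^{-1}$. For each of the four letters $x$, the image of $\omega$ under $h\mapsto\rho_h(x)$ converges to $L_x$.

For each letter $y$, choose a finite set $W_y$ of words of $L_y$ containing the sets given by Lemma \ref{contraction} for the three letters $x\ne y^{-1}$. Enlarge it so that, for each $z\neq y$, some element of $W_y$ is not a word of $L_z$. Let $P_y$ be the set of laminations having all elements of $W_y$ as words. Then $L_z\in P_y$ if and only if $z=y$. For almost every $h$, we have
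\[\rho_h(x)P_y\subseteq P_x\quad\text{whenever }x\ne y^{-1}.\]
Fix such an $h$. Given a nontrivial reduced word $x_r\cdots x_1$ in $F(a,b)$, pick a letter $y\notin\{x_1^{-1},x_r\}$. Then $\rho_h(x_r\cdots x_1)$ sends $L_y$ into $P_{x_r}$, which does not contain $L_y$. So $\rho_h$ is injective, which is impossible because $H$ is bad.
\end{proof}

\section{The inductive argument}\label{s-induction}

We follow \cite[Section 6]{Hor14}. First note that $G$ itself satisfies the alternative. Indeed, by Kurosh's theorem, a subgroup containing no $F_2$ is peripheral, cyclic or infinite dihedral.

\begin{proof}[Proof of Theorem \ref{relative}]
We argue by induction on $k+2N$. By Proposition \ref{sporadic}, we may assume that $(G,\FF)$ is not sporadic. If \eqref{star} holds, Theorems \ref{stabilizer} and \ref{pingpong} together show that $\Gamma$ has no bad subgroup. So it remains to prove \eqref{star}.

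Suppose that it fails. Then some bad subgroup $H$ preserves the conjugacy class of a factor $B$. Let $\FF_B$ be the system of peripheral factors of $B$. As $B$ is malnormal, restriction defines a homomorphism $H\to\Out(B,\FF_B^{(t)})$. Its kernel lies in $\Out(G,\FF'^{(t)})$, where $\FF'$ consists of the classes of $B$ and of those $G_i$ that are not conjugate into $B$. The group $B$ satisfies the alternative. So does $B/Z(B)$, which is either $B$ or trivial. The complexities of $(B,\FF_B)$ and $(G,\FF')$ are
\[k_B+2N_B\qquad\text{and}\qquad(k+2N)-(k_B+2N_B)+1.\]
Both are less than $k+2N$, since $B\neq G$ and $k_B+2N_B\geq2$. By induction, the image and the kernel satisfy the alternative. So $H$ is not bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may discard the trivial $G_i$. By Kurosh's theorem, $\Out(G)$ permutes the finite set $\FF$. The finite index subgroup fixing each class maps to $\prod_i\Out(G_i)$ with kernel $\Gamma$. So $\Out(G)$ satisfies the alternative, by Theorem \ref{relative}. The group of inner automorphisms is trivial, or isomorphic to $G$ or to $G_1/Z(G_1)$. Hence $\Aut(G)$ satisfies the alternative as well.
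\end{proof}

\begin{rk}
The same extension argument gives the intermediate statement of \cite{Hor14}. In the setting of Theorem \ref{relative}, let $A_i\subseteq\Out(G_i)$ be subgroups satisfying the alternative. Then it holds for the group of outer automorphisms that preserve each class in $\FF$ and induce an element of $A_i$ on each $G_i$.
\end{rk}

\end{document}
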